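\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cum}{cum}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Nmax}{\mathcal{N}_{\rm max}}
\newcommand{\Nsp}{\mathcal{N}_{\rm sp}}
\newcommand{\diff}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}

\title{Landscape Complexity of Overcomplete Tensor Decomposition}
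\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper counts the local maxima of the standard objective for decomposing a random overcomplete tensor. The objective is $\sum_{i\le n}\ip{a_i,x}^4$ on the unit sphere, where the components $a_i\in\R^d$ are independent Gaussian vectors and $n$ is a power of $d$ with exponent larger than one. Ge and Ma proved that all sufficiently high local maxima are close to components, and asked whether there are any others. We show that, with high probability, there are $e^{(\Sigma+o(1))d}$ others, nearly orthogonal to every component, where $\Sigma=\frac12\log\frac95-\frac27>0$. We also find, up to logarithmic factors, the height at which they disappear.

The result extends to every even order, and the quenched and annealed complexities agree. The upper bound carries the method of Ben Arous, Bourgade and McKenna, determinant concentration followed by a concave variational problem, to a non-Gaussian landscape whose signal-to-noise ratio varies from point to point. The lower bound combines the same determinant asymptotics with a second moment estimate that loses only a polynomial factor.
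\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Complexity of the landscape of tensor decomposition.}
The method of moments reduces many latent variable models to one algebraic problem: recover vectors $a_1,\dots,a_n\in\R^d$ from the tensor $\sum_i a_i^{\otimes4}$. A simple approach is to run a local search on
\begin{equation}\label{eq:quartic}
f(x)=\sum_{i=1}^n\ip{a_i,x}^4,\qquad x\in\Sph .
\end{equation}
If the components $a_i$ are orthogonal, then the local maxima of $f$ are exactly the points $\pm a_i/|a_i|$. In the \emph{overcomplete} regime $n\gg d$, with Gaussian components, local search still does well in simulations. The conjectured explanation is that $f$ again has no local maxima away from the components. Ge and Ma \cite{GM} confirmed this on the region where $f$ exceeds its mean by a constant factor, and left the rest of the sphere as an open problem.

We solve this problem, and the conjecture turns out to be false. Our main result, Theorem \ref{thm:tensor}, shows that $f$ typically has exponentially many local maxima that are nearly orthogonal to all components, and gives their exact growth rate. They lie at height of order $\sqrt{nd}$ above the mean. Proposition \ref{prop:levels} shows that, a logarithmic factor higher, every local maximum is close to a component.

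\subsection{The Kac-Rice formula for a non-Gaussian landscape.}
Consider more generally $f(x)=\sum_i\sigma(\ip{a_i,x})$, and let $A$ be the matrix with rows $a_i$. For a fixed $x\in\Sph$, put $y=Ax$, and let $G$ be the $n\times(d-1)$ matrix of the restriction of $A$ to $x^\perp$, in an orthonormal basis. Then $y$ and $G$ are independent with standard Gaussian entries. The spherical gradient and Hessian are
\begin{equation}\label{eq:derivs}
\nabla f(x)=G^T\sigma'(y),\qquad \nabla^2f(x)=G^T\diag(\sigma''(y))\,G-\ip{y,\sigma'(y)}\Id ,
\end{equation}
with $\sigma'$ and $\sigma''$ acting entrywise. The gradient is Gaussian once $y$ is given. The Kac-Rice formula for the number $\Nmax$ of local maxima therefore takes the form used in \cite{GM,MBB}:
\begin{equation}\label{eq:KR}
\E[\Nmax]=|\Sph|\;\E\left[\frac{\E\big[\,|\det\nabla^2f(x)|\,\one_{\nabla^2f(x)\le0}\;\big|\;y,\ G^T\sigma'(y)=0\big]}{(2\pi|\sigma'(y)|^2)^{(d-1)/2}}\right].
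\end{equation}
For our functions $\sigma$, the map $A\mapsto\nabla f(x)$ is a submersion wherever $Ax\neq0$, and $A$ is almost surely injective. So all critical points are almost surely nondegenerate by Sard's theorem, and \eqref{eq:KR} is an instance of the coarea formula.

\subsection{Gaussian models.}
For isotropic Gaussian fields, the Hessian is a shifted matrix from the Gaussian Orthogonal Ensemble (GOE). This led to exact formulas for the mean number of critical points, in work of Fyodorov \cite{F04,F15}, Auffinger, Ben Arous and \v{C}ern\'y \cite{ABC}, and Auffinger and Ben Arous \cite{AB}. Subag \cite{S} used the second moment to show that, for pure spherical spin glasses, the mean number of deep critical points is typical. Belius and Schmidt \cite{BS} matched the first two moments, at exponential scale, for local maxima of mixed models with prescribed radial derivative. Our one-point and two-point exponents are those of a mixed spherical model, and the inequality in our Appendix is a version of theirs.

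\subsection{Models without exact formulas.}
Ben Arous, Bourgade and McKenna \cite{BBM,BBMdet} showed how to proceed when the Hessian is not GOE. They replace the determinant by the logarithmic potential of a measure given by a Dyson equation. They count local extrema by keeping only the parameters for which this measure lives on a half-line. They then solve the resulting variational problem by concavity. In their signal-to-noise model, the complexity is positive when the optimizer is stuck at the spectral edge, and it is zero once the optimizer detaches.

We apply this scheme to \eqref{eq:KR}. The Hessian is a weighted Wishart matrix with a scalar shift $u$, and the size $\mu$ of $\sigma'(y)$ plays the role of the signal strength. The variational problem is
\begin{equation}\label{eq:F}
\sup_{\mu\ge\mu_0}\ \sup_{u\ge2}F(u,\mu),\qquad F(u,\mu)=\frac12-\log\mu+\Omega(u)-\frac{u^2}{2(1+\mu^2)},
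\end{equation}
where $\Omega(u)=\int\log|u-s|\,\rho_{\rm sc}(\mathrm{d}s)$ and $\mu_0<1$ is the value of $\mu$ at a typical point.

Two difficulties come from the heavy tails of $\sigma(\ip{a_i,x})$. The first is that $\mu$ is not a constant of the model. A small fraction of the components can change both $\mu$ and $u$, at a probability cost that is only exponential in $d$. A self-normalized exponential inequality shows that such components act only as additional signal, which lowers the complexity.

The second difficulty is that a single large projection $\ip{a_i,x}$ can destroy a local maximum. A second moment estimate with error $e^{o(d)}$ is too weak to rule this out for typical data. We obtain a polynomial error by using a weighted count, in which the determinants do not enter the moments at all. The determinant asymptotics are then needed only to convert weight into a number of points. Gaussian concentration upgrades the result to high probability. This last step follows a pattern that goes back to Frieze \cite{Fr}; see also \cite{HS} for the use of well-conditioned approximate critical points.

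Section \ref{sec:results} contains the statements. Section \ref{sec:det} gives the determinant asymptotics, which are used for the upper bound in Section \ref{sec:upper} and for the lower bound in Section \ref{sec:lower}. The Appendix proves the two-point inequality. The proofs do not rely on the landscape results quoted above. Besides \eqref{eq:KR} and the Schwarz-Pick lemma, they use only textbook concentration and comparison inequalities \cite{BLM,Led,V}.

\subsection*{Notations.}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_p$ for $\ell^p$ norms, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. Symmetric matrices are ordered as quadratic forms, and a scalar stands for that multiple of the identity. The semicircle law on $[-2,2]$ is $\rho_{\rm sc}$, the empirical spectral measure of $M$ is $\hat\mu_M$, and $g$ is a standard Gaussian variable. Throughout, $\epsilon\in(0,1)$ is fixed, $d\to\infty$, and
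\begin{equation}\label{eq:regime}
d^{1+\epsilon}\le n\le d^{1/\epsilon},\qquad \alpha=\frac nd,\qquad L=\log n,\qquad \delta_d=d^{-\epsilon/8}.
\end{equation}
Constants $c,C>0$ may depend on any parameter that is fixed as $d\to\infty$. We write $X\prec Y$ if $|X|\le L^CY$ for large $d$. An event holds \emph{with high probability} if its probability tends to one. It is \emph{negligible} if its probability is at most $\exp(-d^{1+c})$ for large $d$.

\section{Main results}\label{sec:results}

\subsection{Overcomplete tensors.}
Fix an even integer $k\ge4$. Let $a_1,\dots,a_n$ be independent standard Gaussian vectors in $\R^d$, with $n$ as in \eqref{eq:regime}, and let
\[
f(x)=\Big\langle\sum_{i=1}^na_i^{\otimes k},x^{\otimes k}\Big\rangle=\sum_{i=1}^n\ip{a_i,x}^k,\qquad x\in\Sph .
\]

\subsubsection*{History.}
For $k=4$, algebraic methods recover generic components in polynomial time for $n$ up to order $d^2$ \cite{DCC}. Local methods are less well understood. Convergence guarantees for the power method require a starting point correlated with a component \cite{AGJ}, and from a random start the method needs a diverging number of steps \cite{WZ}.

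The closest earlier result is that of Ge and Ma \cite{GM}. Let $k=4$ and $d^{1+\epsilon}<n<d^{2-\epsilon}$, and fix a small $c>0$. They proved that, with high probability, the set $\{f\ge3(1+c)n\}$ contains exactly $2n$ local maxima, each close to one of the points $\pm a_i/\sqrt d$. To our knowledge, it has remained open whether even one local maximum exists outside this set.

\subsubsection*{Results.}
\begin{defn}
A local maximum $x$ of $f$ is \emph{spurious} if $\max_i|\ip{a_i,x}|\le(\log n)^{k+1}$. We write $\Nsp$ for the number of spurious local maxima.
\end{defn}

Since $|a_i|\approx\sqrt d$, a spurious maximum is no better aligned with the components than a random point is, up to logarithmic factors.

\begin{thm}\label{thm:tensor}
Let
\[
\Sigma_k=\frac12\log\frac{(k-1)^2}{2k-3}-\frac{(k-2)^2}{k^2-2}.
\]
Then $\Sigma_k>0$ and $\frac1d\log\E[\Nmax]\to\Sigma_k$. Moreover, in probability,
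\[
\frac1d\log\Nmax\to\Sigma_k\qquad\text{and}\qquad\frac1d\log\Nsp\to\Sigma_k .
\]
\end{thm}

The next statement lowers the height in the theorem of Ge and Ma, measured from the mean, from order $n$ to nearly its optimal order.

\begin{prop}\label{prop:levels}
There are $c,C>0$ such that the following hold with high probability.
\begin{enumerate}[label=(\roman*)]
\item Every local maximum with $f(x)\ge n\E[g^k]+(\log n)^C\sqrt{nd}$ is within distance $o(1)$ of some $\pm a_i/|a_i|$.
\item There are exponentially many spurious local maxima with $f(x)\ge n\E[g^k]+c\sqrt{nd}$.
\end{enumerate}
\end{prop}

\subsection{Sums of ridge functions.}
Let $\sigma$ be any even, convex polynomial of degree $k\ge4$, and let $f(x)=\sum_{i=1}^n\sigma(\ip{a_i,x})$ on $\Sph$.

\subsubsection*{History.}
Maillard, Ben Arous and Biroli \cite{MBB} found the annealed complexity of critical points for landscapes of this form, with $n$ proportional to $d$, and gave a replica prediction for the quenched complexity. Kac-Rice computations for local minima of empirical risks have since been developed in \cite{AMS,MBoB}. A separate line of work studies annealed complexity for spin glasses with independent non-Gaussian couplings \cite{CLS,KM}. Here the couplings are strongly dependent, and the main assertion concerns typical samples.

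\subsubsection*{Results.}
\begin{defn}
Set
\[
\rho=\frac{\E[\sigma''(g)^2]}{\E[\sigma'(g)^2]},\qquad \Sigma(\sigma)=\frac12\log\rho-\frac{\rho-1}{\rho+1},\qquad E(\sigma)=\frac{2\,\E[\sigma''(g)^2]^{1/2}}{1+\rho}.
\]
\end{defn}

The Hermite expansion of the odd, nonlinear polynomial $\sigma'$ shows that $\rho>1$. Hence $\Sigma(\sigma)=z-\tanh z>0$, where $z=\frac12\log\rho$.

\begin{thm}\label{thm:main}
For every such $\sigma$:
\begin{enumerate}[label=(\roman*)]
\item $\limsup_{d\to\infty}\frac1d\log\E[\Nmax]\le\Sigma(\sigma)$.
\item For every $\delta>0$ there is $\gamma>0$ such that, with high probability, $f$ has at least $e^{d(\Sigma(\sigma)-\delta)}$ local maxima $x$ satisfying
\[
\max_i|\ip{a_i,x}|\le(\log n)^{k+1},\qquad\nabla^2f(x)\le-\gamma\sqrt{nd},\qquad\left|\frac{f(x)-n\E[\sigma(g)]}{\sqrt{nd}}-E(\sigma)\right|\le\delta .
\]
\end{enumerate}
\end{thm}

For $\sigma(y)=y^k$ we have $\rho=(k-1)^2/(2k-3)$. So Theorem \ref{thm:main} and Markov's inequality give Theorem \ref{thm:tensor} and Proposition \ref{prop:levels}(ii).

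\begin{example}
For the quartic objective \eqref{eq:quartic}, $\E[\sigma'(g)^2]=240$ and $\E[\sigma''(g)^2]=432$. Thus
\[
\Sigma_4=\tfrac12\log\tfrac95-\tfrac27=0.0081\ldots,
\]
and the maxima we construct have height about $3n+\frac{60\sqrt3}{7}\sqrt{nd}$. The exponent is small, with $e^{d\Sigma_4}<4000$ for all $d\le1000$. This may be why these maxima are hard to see in simulations.
\end{example}

\begin{rem}
We do not treat odd orders, where $f$ has a linear part that acts as an external field, or the regime $n=O(d)$. We also make no claim about which local maximum gradient ascent reaches from a random start.
\end{rem}

From now on we rescale $\sigma$ so that
\[
\E[\sigma''(g)^2]=1,\qquad b:=\E[\sigma'(g)^2]=1/\rho<1 .
\]
We write $\psi(y)=y\sigma'(y)-\sigma''(y)$. Gaussian integration by parts gives
\begin{equation}\label{eq:psi}
\E[\psi(g)]=0,\qquad\E[\psi(g)^2]=1+b,\qquad\E[\sigma(g)\psi(g)]=b .
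\end{equation}

\section{Determinants of weighted Wishart matrices}\label{sec:det}

This section studies the random part of the Hessian, conditionally on $y$ and on the gradient. Let $G$ be an $n\times(d-1)$ standard Gaussian matrix. Let $e\in\R^n$ be a unit vector, let $\zeta\in\R^{d-1}$ satisfy $|\zeta|\le\sqrt d$, and let $D$ be a diagonal matrix with
\begin{equation}\label{eq:D}
0\le D\le L^k,\qquad\big|\tfrac1n\Tr D^2-1\big|\le\delta_d .
\end{equation}
The matrix $G_\zeta=(\Id-ee^T)G+e\zeta^T$ has the law of $G$ conditioned on $G^Te=\zeta$. Put
\[
M=\frac{G_\zeta^TDG_\zeta-\Tr D}{\sqrt{nd}} .
\]
The semicircle law for such matrices goes back to Bai and Yin \cite{BY} in the case $D=\Id$. We deduce determinant asymptotics from concentration of the spectral measure, as in \cite{BBMdet}.

\begin{lem}\label{lem:det}
Fix $\delta\in(0,1)$. The following hold uniformly in $D$, $e$, $\zeta$ and $u$.
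\begin{enumerate}[label=(\roman*)]
\item Let $u\in\R$. Outside a negligible event, $M\le u$ implies
\[
u\ge2-\delta\qquad\text{and}\qquad\tfrac1{d-1}\log\det(u-M)\le\Omega(u\vee2)+\delta .
\]
\item Let $u\ge2+2\delta$. With high probability, $M\le2+\delta$ and $\frac1{d-1}\log\det(u-M)\ge\Omega(u)-\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1 (removing the conditioning):} Let $M_0=(G^TDG-\Tr D)/\sqrt{nd}$ and $v=\zeta-G^Te$. Then
\[
\sqrt{nd}\,(M-M_0)=v(G^TDe)^T+(G^TDe)v^T+\ip{e,De}vv^T .
\]
Outside a negligible event, $|G^Te|\le\alpha^{1/8}\sqrt d$ and $|G^TDe|\le L^k\alpha^{1/8}\sqrt d$. In that case $\|M-M_0\|\prec\alpha^{-1/4}$.

\medskip\noindent\textbf{Step 2 (concentration):} Chevet's inequality gives $\E\|DG\|\le\|D\|_F+\|D\|\sqrt d\le2\sqrt n$. By Gaussian concentration, the event $\|DG\|>3\sqrt n$ is negligible.

Let $h$ be $1$-Lipschitz with $h(0)=0$. On the set $\{\|DG\|\le3\sqrt n\}$, the map $G\mapsto M_0$ is $6/\sqrt d$-Lipschitz in Frobenius norm. By the Hoffman-Wielandt inequality, $G\mapsto\int h\diff\hat\mu_{M_0}$ is $C/d$-Lipschitz on this set. Extend it to all $G$ with the same Lipschitz constant. The extension and the original function have polynomially bounded second moments, so their means differ by $o(1)$. Gaussian concentration now shows that any fixed deviation of $\int h\diff\hat\mu_{M_0}$ from its mean is negligible, uniformly in $h$.

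\medskip\noindent\textbf{Step 3 (the Dyson equation):} Let $g_i$ be the rows of $G$, and let $\omega_i=D_{ii}/\sqrt\alpha$. Then
\[
M_0=\frac1d\sum_i\omega_i(g_ig_i^T-\Id),\qquad\frac1d\sum_i\omega_i^2\to1,\qquad\max_i\omega_i\to0 .
\]
Fix $z$ in the upper half-plane, and put
\[
Q=(M_0-z)^{-1},\qquad m=\tfrac1d\Tr Q,\qquad Q_i=\big(M_0-\tfrac{\omega_i}dg_ig_i^T-z\big)^{-1}.
\]
Let $p_i=\frac1d g_i^TQ_ig_i$ and $\hat p_i=\frac1d g_i^TQg_i$. The resolvent identity gives
\[
\hat p_i=p_i-\omega_ip_i^2+\omega_i^2p_i^2\hat p_i,\qquad|\Tr Q_i-\Tr Q|\le C\omega_i|g_i|^2/d .
\]
Since $Q_i$ is independent of $g_i$, we get $\E p_i=\E m+O(\omega_i/d)$ and $\E p_i^2=\E m^2+O(1/d)$. Therefore
\[
\frac{d-1}d+z\,\E m=\frac1d\E\Tr(M_0Q)=\frac1d\sum_i\omega_i\,\E[\hat p_i-m]=-\E m^2+o(1).
\]
By Step 2, $\E m^2=(\E m)^2+o(1)$. So $\E m$ converges to the Stieltjes transform of $\rho_{\rm sc}$. The second moment of $\E\hat\mu_{M_0}$ equals $\frac1n\Tr D^2$, so $\E\hat\mu_{M_0}\to\rho_{\rm sc}$ also in Wasserstein-$1$ distance. Combining the three steps, for each fixed $\delta'>0$ and uniformly over $1$-Lipschitz $h$,
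\begin{equation}\label{eq:conc}
\text{the event}\quad\Big|\int h\diff\hat\mu_M-\int h\diff\rho_{\rm sc}\Big|>\delta'\quad\text{is negligible.}
\end{equation}

\medskip\noindent\textbf{Step 4 (the edge):} Let $x$ range over unit vectors of $\R^{d-1}$, and let $w$ range over the image of the unit ball under $D^{1/2}$. We compare the process $\ip{w,Gx}$ with $\ip{\xi,w}+|w|\ip{\xi',x}$, where $\xi,\xi'$ are independent standard Gaussian vectors. The increments of the second process have larger variance, the difference being
\[
(|w|-|w'|)^2+2\big(|w||w'|-\ip{w,w'}\big)\big(1-\ip{x,x'}\big)\ge0 .
\]
The supremum of the second process is $\sup_{|v|\le|\xi'|}|D^{1/2}(\xi+v)|$. The Sudakov-Fernique and Jensen inequalities give
\[
\big(\E\|D^{1/2}G\|\big)^2\le\Tr D+2\sqrt{d\Tr D^2}+d\|D\|=\Tr D+(2+o(1))\sqrt{nd}.
\]
With high probability $\|D^{1/2}G\|$ exceeds its mean by at most $L\|D\|^{1/2}$, which changes its square by $\prec\sqrt n$. Hence $M\le2+o(1)$ with high probability.

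\medskip\noindent\textbf{Step 5 (conclusion):} Apply \eqref{eq:conc} to $h(s)=(s-2+\delta)_+$. It shows that $M$ has an eigenvalue above $2-\delta$, outside a negligible event.

Next take $h(s)=\log\max\{(u\vee2)-s,\delta''\}$, which is $1/\delta''$-Lipschitz. If $\delta''\le\delta$ is small enough, then $0\le\int h\diff\rho_{\rm sc}-\Omega(u\vee2)\le\delta/2$ for all $u$. In case (i) we have $\log(u-s)\le h(s)$ on the spectrum of $M$. In case (ii), Step 4 gives equality on the spectrum. Both claims now follow from \eqref{eq:conc}.
\end{proof}

\section{The annealed upper bound}\label{sec:upper}

\subsection{Establishing the variational bound.}
To a vector $y\in\R^n$ we associate
\begin{equation}\label{eq:params}
\mu=\frac{|\sigma'(y)|}{\sqrt n},\qquad D=\diag\big(\sigma''(y_i)\one_{|y_i|\le L}\big),\qquad u=\frac{\ip{y,\sigma'(y)}-\Tr D}{\sqrt{nd}} .
\end{equation}
When $y=Ax$ we write $\mu(x)$ and $u(x)$, and we set $\zeta(x)=\nabla f(x)/|\sigma'(y)|$. Given $y$ and $\zeta$, the matrix $G$ in \eqref{eq:derivs} has the law of $G_\zeta$ with $e=\sigma'(y)/|\sigma'(y)|$. Since $\sigma''\ge0$,
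\begin{equation}\label{eq:hess}
-\frac{\nabla^2f(x)}{\sqrt{nd}}\le u-M,\qquad\text{with equality if }\|y\|_\infty\le L .
\end{equation}
We will also need the constant
\begin{equation}\label{eq:cd}
c_d=|\Sph|\,(d/2\pi)^{(d-1)/2}=e^{d/2+o(d)} .
\end{equation}

\begin{prop}\label{prop:KRbound}
Fix $\delta\in(0,b)$, and let $\mathcal Y=\{u\ge2-\delta,\ \sqrt{b-\delta}\le\mu\le n^k\}$. For large $d$,
\[
\E[\Nmax]\le1+e^{2\delta d}\,\E\Big[\one_{\mathcal Y}\exp\Big((d-1)\big(\tfrac12-\log\mu+\Omega(u\vee2)\big)\Big)\Big].
\]
\end{prop}

\begin{proof}
Let $W$ denote $-\nabla^2f(x)/\sqrt{nd}$ with $G$ replaced by $G_0$. Then \eqref{eq:KR} reads
\[
\E[\Nmax]=c_d\,\E\big[\mu^{-(d-1)}\det(W)\one_{W\ge0}\big].
\]
We have $W\le\ip{y,\sigma'(y)}/\sqrt{nd}\le\mu|y|$. So the integrand is at most $|y|^{d-1}$, whose second moment is at most $(3n)^d$. By Cauchy-Schwarz, any negligible event contributes $o(1)$ to $\E[\Nmax]$.

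By Hoeffding's inequality, the failure of \eqref{eq:D} is negligible. The event $\mu^2<b-\delta$ is negligible for the same reason, after discarding the terms with $|y_i|>L$. The event $\mu>n^k$ forces $|y|^2>2n$, so it is negligible too. On the remaining event we use \eqref{eq:hess}, the monotonicity of the determinant on positive semidefinite matrices, and Lemma \ref{lem:det}(i) conditionally on $y$.
\end{proof}

The variable $u$ has no positive exponential moments. However, large values of $u$ force large values of $\mu$, and the next lemma makes this precise.

\begin{lem}\label{lem:selfnorm}
Fix $\delta>0$, and let $X_\lambda=\lambda u-\frac{\lambda^2}2\big(1+(1+\delta)\mu^2\big)$. Then $\E[e^{dX_\lambda}]\le e^{o(d)}$, uniformly in $\lambda\in[0,2]$.
\end{lem}

\begin{proof}
Let $\psi_L(s)=s\sigma'(s)-\sigma''(s)\one_{|s|\le L}$, and define
\[
\phi(t)=\E\exp\Big(t\psi_L(g)-\frac{1+\delta}2t^2\sigma'(g)^2\Big).
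\]
For $t\ge0$ the exponent is at most $g^2/(2+2\delta)$. Hence $\phi'''$ is bounded on $[0,1]$, uniformly in $n$. By \eqref{eq:psi},
\[
\phi(0)=1,\qquad\phi'(0)=O(n^{-2}),\qquad\phi''(0)=1-\delta b+O(n^{-2}).
\]
So $\log\phi(t)\le t^2/2+O(t^3+n^{-2})$. With $t=\lambda/\sqrt\alpha$, we obtain
\[
\E[e^{dX_\lambda}]=e^{-d\lambda^2/2}\phi(t)^n\le\exp\big(Cd\alpha^{-1/2}+C/n\big).\qedhere
\]
\end{proof}

\subsection{Analyzing the variational bound.}
The next lemma is the counterpart, for the function $F$ of \eqref{eq:F}, of the analysis of the soft spin model in \cite[Section 5.2]{BBM}. As in that analysis, the derivative of the complexity along the edge is a square, up to a factor of constant sign.

\begin{lem}\label{lem:concave}
Let $u_\mu=2$ for $\mu\le1$, and $u_\mu=\mu+1/\mu$ for $\mu\ge1$. Set $\lambda_\mu=u_\mu/(1+\mu^2)$ and $\Theta(\mu)=F(u_\mu,\mu)$. Then $\Theta$ is continuous and nonincreasing, it vanishes on $[1,\infty)$, and $\Theta(\sqrt b)=\Sigma(\sigma)$. Moreover, for all $u\ge2$,
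\begin{equation}\label{eq:tangent}
\frac12-\log\mu+\Omega(u)\le\Theta(\mu)+\lambda_\mu u-\frac{\lambda_\mu^2}2(1+\mu^2).
\end{equation}
\end{lem}

\begin{proof}
For $u=\omega+1/\omega$ with $\omega\ge1$, we have $\Omega(u)=\log\omega+1/(2\omega^2)$ and $\Omega'(u)=1/\omega$. In particular $\Omega$ is concave on $[2,\infty)$. If $\mu\ge1$, then $\Omega'(u_\mu)=1/\mu=\lambda_\mu$. If $\mu\le1$, then $\Omega'(2)=1\le\lambda_\mu$. In both cases $\Omega(u)-\lambda_\mu u$ is maximized over $[2,\infty)$ at $u_\mu$, where \eqref{eq:tangent} is an equality.

Substitution gives $\Theta(\mu)=0$ for $\mu\ge1$. For $\mu\le1$ it gives
\[
\Theta(\mu)=-\log\mu-\frac{1-\mu^2}{1+\mu^2},\qquad\Theta'(\mu)=-\frac1\mu\Big(\frac{1-\mu^2}{1+\mu^2}\Big)^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
On $\mathcal Y$ we have $n^{-k}\le\lambda_\mu\le2$ and $\lambda_\mu^2(1+\mu^2)\le4$. Round $\lambda_\mu$ up to a number $\lambda$ of the form $2(1+\delta)^{-j}$, with $j\ge0$ an integer. Only $O(L)$ values of $\lambda$ can occur. Since $u\ge2-\delta>0$ on $\mathcal Y$, Lemma \ref{lem:concave} gives
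\[
\tfrac12-\log\mu+\Omega(u\vee2)\le\Theta(\sqrt{b-\delta})+C\delta+X_\lambda,
\]
with an absolute constant $C$. Insert this in Proposition \ref{prop:KRbound} and sum over the values of $\lambda$. By Jensen's inequality and Lemma \ref{lem:selfnorm}, $\E[e^{(d-1)X_\lambda}]\le e^{o(d)}$. Hence
\[
\limsup_{d\to\infty}\tfrac1d\log\E[\Nmax]\le\Theta(\sqrt{b-\delta})+(C+2)\delta ,
\]
and we let $\delta\downarrow0$.
\end{proof}

\section{The typical landscape}\label{sec:lower}

\subsection{Regularity of the truncated landscape.}
The Hessian of $f$ can change rapidly in the direction of a component, so we first truncate. Fix a smooth even function $\chi_0$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Let
\[
\tilde\sigma(s)=\sigma(s)\chi_0(s/L^{k+1}),\qquad\tilde f(x)=\sum_i\tilde\sigma(\ip{a_i,x}).
\]
Then $\tilde f=f$ near any point with $\|Ax\|_\infty<L^{k+1}$. For orthonormal $x,v$, write $h(x,v)=\ip{v,\nabla^2\tilde f(x)v}$.

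\begin{lem}\label{lem:reg}
There is an event $\mathcal R$, of probability at least $1-e^{-dL^2}$ for large $d$, on which $\|A\|\le2\sqrt n$ and
\[
h(x,v)-h(x',v')\prec\sqrt{nd}\,\big(|x-x'|+|v-v'|\big)+d
\]
for all orthonormal pairs $(x,v)$ and $(x',v')$.
\end{lem}

\begin{proof}
We have
\[
h(x,v)=\sum_i\big[\tilde\sigma''(\ip{a_i,x})\ip{a_i,v}^2-\ip{a_i,x}\tilde\sigma'(\ip{a_i,x})\big],
\]
and each summand is centered. Fix two pairs and let $\Delta=|x-x'|+|v-v'|$. Let $X_i$ be the difference of their $i$th summands, and let $\bar a_i$ be the projection of $a_i$ on the span of the four vectors. Then
\[
X_i\prec(1+|\bar a_i|^2)\min\{1,\Delta(1+|\bar a_i|)\},
\]
so $\E|X_i|^j\le j!\,\Delta^2L^{Cj}$ for all $j\ge2$. Bernstein's inequality gives $\sum_iX_i\prec\Delta\sqrt{nd}+d$, with probability at least $1-e^{-2dL^2}$.

Take a union bound over an $n^{-3}$-net, which has $e^{O(dL)}$ elements. The event $\|A\|>2\sqrt n$ is negligible. Outside it, $h$ has Lipschitz constant $\prec n^{3/2}$, so the estimate extends from the net to all pairs.
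\end{proof}

We will use the lemma in the following form. Fix $\gamma>0$, and let $r=L^{-C}$ with $C$ large. Suppose that $\mathcal R$ holds and that $x$ satisfies
\begin{equation}\label{eq:anchor}
\|Ax\|_\infty\le2L,\qquad\nabla^2f(x)\le-2\gamma\sqrt{nd}.
\end{equation}
By parallel transport, $\nabla^2\tilde f\le-\gamma\sqrt{nd}$ on the closed geodesic ball $B(x,r)$. If $x'$ is at distance $\ell\le r$ from $x$, the derivative of $\tilde f$ at $x'$ in the direction away from $x$ therefore satisfies
\begin{equation}\label{eq:radial}
\partial_\ell\tilde f(x')\le|\nabla f(x)|-\gamma\sqrt{nd}\,\ell .
\end{equation}

\subsection{Constructing the spurious maxima.}
Let $y^1,y^2$ be standard Gaussian variables with correlation $q$, and define
\[
R(q)=b^{-1}\E[\sigma'(y^1)\sigma'(y^2)].
\]
By the Hermite expansion, $R$ is an odd polynomial with nonnegative coefficients and $R(1)=1$. Also $bR'(q)=\E[\sigma''(y^1)\sigma''(y^2)]$, so $R'(1)=\rho$. For $|q|<1$, set
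\begin{equation}\label{eq:twopoint}
\begin{gathered}
R_\pm=\frac{1\pm R(q)}{1\pm q},\qquad P=R_+R_-,\qquad S=R_++R_-,\\
\tau=\frac{R_--R_+}{S+2P},\qquad K=\frac{P(S+2)}{S+2P},\qquad\Gamma=\frac{b(K-1)}{(1+b)(1+bK)} .
\end{gathered}
\end{equation}
The function $\tau$ is odd in $q$, while $P$, $S$, $K$ and $\Gamma$ are even.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
The argument uses three lemmas, which are proved in the next subsection.

Fix $u_*>2$ close to $2$. By Proposition \ref{prop:twopoint}, we may assume that
\begin{equation}\label{eq:gap}
u_*^2\,\Gamma(q)-\tfrac12\log P(q)\le-cq^2\qquad\text{for }0\le q<1 .
\end{equation}
We may also assume that $F_*:=F(u_*,\sqrt b)>0$. Fix $\delta_1\in(0,F_*/3)$, and set
\[
\gamma=\frac{u_*-2}4,\qquad t=\frac{u_*}{(1+b)\sqrt\alpha},\qquad\eta=n^{-2k}.
\]
Call a point $x\in\Sph$ \emph{good} if the following three conditions hold:
\begin{enumerate}[label=(G\arabic*)]
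\item $\|Ax\|_\infty\le L$, and each of the numbers
\[
u(x)-u_*,\qquad\mu(x)^2-b,\qquad\frac{f(x)-n\E[\sigma(g)]}{\sqrt{nd}}-\frac{bu_*}{1+b}
\]
is at most $\delta_d$ in absolute value;
\item $|\zeta(x)|\le2\eta\sqrt d$;
\item $\nabla^2f(x)\le-3\gamma\sqrt{nd}$, and $\frac1{d-1}\log\det\big(-\nabla^2f(x)/\sqrt{nd}\big)\ge\Omega(u_*)-\delta_1$.
\end{enumerate}
At a good point, $|\nabla f(x)|\le2\eta\sqrt{nd}$. Let $z_*=\E[e^{t\psi(g)}\one_{|g|\le L}]$, and define the weighted count
\[
Z=\int_{\Sph}\Phi(x)\diff x,\qquad\Phi(x)=\one_{x\text{ is good}}\;\frac{e^{t\sqrt{nd}\,u(x)}}{z_*^n}\;\frac{e^{-|\zeta(x)|^2/(2\eta^2)}}{\eta^{d-1}},
\]
where $\mathrm{d}x$ is the uniform probability measure. This is a tilted and smoothed Kac-Rice integral with the Jacobian left out.

\begin{lem}\label{lem:first}
$\E[Z]\le1$ and $\E[Z\one_{\mathcal R}]\to1$.
\end{lem}

\begin{lem}\label{lem:mass}
For large $d$, on $\mathcal R$, every good point $x_0$ satisfies $\int_{B(x_0,r)}\Phi(x)\diff x\le e^{-d(F_*-2\delta_1)}$.
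\end{lem}

\begin{lem}\label{lem:second}
$\E[Z^2\one_{\mathcal R}]\le n^C$.
\end{lem}

Let $\mathcal E$ be the set of matrices in $\mathcal R$ for which $Z\ge1/2$. By Lemmas \ref{lem:first} and \ref{lem:second} and the Paley-Zygmund inequality, $\P(\mathcal E)\ge n^{-C}$. For a matrix in $\mathcal E$, take a maximal $r$-separated set of good points. The balls of radius $r$ around these points cover all good points. By Lemma \ref{lem:mass}, the set has at least $e^{d(F_*-3\delta_1)}$ elements.

Gaussian concentration gives
\[
\P\Big(\inf_{A_0\in\mathcal E}\|A-A_0\|_F\ge L\Big)\le\frac{e^{-L^2/4}}{\P(\mathcal E)}\to0 .
\]
So with high probability there is $A_0\in\mathcal E$ with $\|A-A_0\|_F\le L$. With high probability we also have
\[
A\in\mathcal R,\qquad\max_i|a_i|\le2\sqrt d,\qquad\sup_{|v|=1}\|Av\|_4\le2(n^{1/4}+\sqrt d),
\]
the last bound by Chevet's inequality and concentration. We show that each good point $x$ of $A_0$ produces a local maximum for $A$.

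Let $f_0$ be the landscape of $A_0$, and put $y=Ax$ and $y^0=A_0x$. Then $|y-y^0|\le L$ and $\|y\|_\infty\le2L$. Hence $f(x)-f_0(x)\prec\sqrt n$, and
\[
|\nabla f(x)|\le|\nabla f_0(x)|+L|\sigma'(y)|+\|A_0\|\,|\sigma'(y)-\sigma'(y^0)|\le CL^k\sqrt n .
\]
For a unit vector $v\perp x$, put $w=Av$ and $w^0=A_0v$. The difference of the two Hessians in the direction $v$ is
\[
\sum_i\big(\sigma''(y_i)-\sigma''(y^0_i)\big)w_i^2+\sum_i\sigma''(y^0_i)\big(w_i^2-(w^0_i)^2\big)-\big(\ip{y,\sigma'(y)}-\ip{y^0,\sigma'(y^0)}\big).
\]
By Cauchy-Schwarz, the first term is $\prec\|w\|_4^2\prec\sqrt n+d$, and the other two are $\prec\sqrt n$. All three are $o(\sqrt{nd})$, so $x$ satisfies \eqref{eq:anchor} for the matrix $A$.

By \eqref{eq:radial}, the maximum of $\tilde f$ over $B(x,r)$ is attained at a point $x'$ within distance $CL^k/\sqrt d$ of $x$. This distance is $o(r)$. So $x'$ is a local maximum of $\tilde f$, with Hessian at most $-\gamma\sqrt{nd}$, and $r$-separated points $x$ give distinct points $x'$. Moreover,
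\[
\|Ax'\|_\infty\le2L+2\sqrt d\cdot CL^k/\sqrt d<L^{k+1},
\]
so $\tilde f=f$ near $x'$. Finally, $0\le f(x')-f(x)\prec\sqrt{n/d}$ by \eqref{eq:radial}. Thus
\[
\frac{f(x')-n\E[\sigma(g)]}{\sqrt{nd}}=\frac{bu_*}{1+b}+o(1).
\]
As $u_*\downarrow2$, we have $F_*\to\Sigma(\sigma)$ and $bu_*/(1+b)\to E(\sigma)$. It remains to choose $u_*-2$ and $\delta_1$ small in terms of $\delta$.
\end{proof}

\subsection{Moments of the weighted count.}
We start with an elementary expansion. Let $a$ be a standard Gaussian vector in dimension one or two. Let $H$ and $\chi$ be polynomials in $a$ with bounded degrees and coefficients. Let $\mathcal B$ be a set lying between the centered balls of radii $L$ and $L^C$. Then $tH\prec t$ on $\mathcal B$, a fixed power of $t$ is below $n^{-3}$, and $\P(|a|>L)$ decays faster than any power of $n$. So for a large enough constant $J$,
\begin{equation}\label{eq:expand}
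\begin{split}
\E[\chi e^{tH}\one_{\mathcal B}]&=\sum_{j=0}^J\frac{t^j}{j!}\E[\chi H^j]+O(n^{-2}),\\
\log\E[e^{tH}\one_{\mathcal B}]&=\sum_{j=1}^J\frac{t^j}{j!}\cum_j(H)+O(n^{-2}),
\end{split}
\end{equation}
where $\cum_j$ is the $j$th cumulant. In particular $n\log z_*=\frac{du_*^2}{2(1+b)}+o(d)$. At every good point we therefore have
\begin{equation}\label{eq:weight}
z_*^{-n}e^{t\sqrt{nd}\,u(x)}=\exp\Big(\frac{du_*^2}{2(1+b)}+o(d)\Big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:first}]
For fixed $x$, the vector $\zeta(x)$ is standard Gaussian and independent of $y$. When $\|y\|_\infty\le L$, we have $\sqrt{nd}\,u(x)=\sum_i\psi(y_i)$. Hence
\[
\E[Z]=(1+\eta^2)^{-(d-1)/2}\,\P_*(x\text{ is good}).
\]
Under $\P_*$, the $y_i$ are independent with density $z_*^{-1}e^{t\psi}\one_{[-L,L]}$ relative to the Gaussian law. The vector $\zeta$ is an independent centered Gaussian vector with covariance $\frac{\eta^2}{1+\eta^2}\Id$. The conditional law of $G$ given $(y,\zeta)$ is unchanged.

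By \eqref{eq:expand} and \eqref{eq:psi}, the means of $\psi(y_i)$ and $\sigma(y_i)$ under $\P_*$ are
\[
t(1+b)+O(t^2)\qquad\text{and}\qquad\E[\sigma(g)]+tb+O(t^2).
\]
The means of $\sigma'(y_i)^2$ and $\sigma''(y_i)^2$ are $b+O(t)$ and $1+O(t)$. All four variances are bounded. By Chebyshev's inequality, (G1), (G2) and \eqref{eq:D} hold with $\P_*$-probability tending to one. Then so does (G3), by \eqref{eq:hess} and Lemma \ref{lem:det}(ii). Thus $\E[Z]\to1$.

Finally, $Z\le e^{CdL}$ by \eqref{eq:weight}, so $\E[Z\one_{\mathcal R^c}]\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mass}]
By \eqref{eq:radial}, every good point of $B(x_0,r)$ is within distance $4\eta/\gamma$ of $x_0$. Parametrize this smaller ball by orthogonal projection onto $x_0^\perp$, and let $V(x)$ be the projection of $\nabla f(x)$ onto $x_0^\perp$.

On $\mathcal R$, the first three derivatives of $f$ are $O(n^k)$. So the differential of $V$ equals $\nabla^2f(x_0)+O(n^{-k})$ throughout the smaller ball. By (G3), $V$ is injective there, with Jacobian $(1+o(1))|\det\nabla^2f(x_0)|$. At good points, $|\zeta|^2\ge|V|^2/(n(b+\delta_d))$. Changing variables to $V$ gives
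\begin{align*}
\int_{B(x_0,r)}\one_{x\text{ is good}}\frac{e^{-|\zeta(x)|^2/(2\eta^2)}}{\eta^{d-1}}\diff x
&\le\frac{2\,\big(2\pi n(b+\delta_d)\big)^{(d-1)/2}}{|\Sph|\,|\det\nabla^2f(x_0)|}\\
&\le\frac2{c_d}(b+\delta_d)^{(d-1)/2}e^{-(d-1)(\Omega(u_*)-\delta_1)} .
\end{align*}
Multiplying by \eqref{eq:weight} and using \eqref{eq:cd}, we obtain the bound $e^{-d(F_*-\delta_1)+o(d)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:second}]
The function $\Phi$ is even. By Lemmas \ref{lem:first} and \ref{lem:mass}, the pairs $(x^1,x^2)$ with $x^2\in B(\pm x^1,r)$ contribute at most $2$ to $\E[Z^2\one_{\mathcal R}]$. Therefore
\begin{equation}\label{eq:split}
\E[Z^2\one_{\mathcal R}]\le2+C\sqrt d\int_0^{\cos r}(1-q^2)^{(d-3)/2}I(q)\diff q,
\end{equation}
where $I(q)=\E[\Phi(x^1)\Phi(x^2)]$ for two points with $\ip{x^1,x^2}=q$. All estimates below are uniform in $q\in[0,\cos r]$. To get a polynomial bound, we need every error in the exponent to be $o(1)\,dq^2+O(L)$.

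\medskip\noindent\textbf{Step 1 (a polynomial adapted to the pair):} Let $s_\pm=\sqrt{(1\pm q)/2}$. Choose orthonormal coordinates in the plane of $x^1,x^2$, and define two more vectors $w^1,w^2$ in that plane, so that
\[
x^{1,2}=(s_+,\pm s_-),\qquad w^{1,2}=\Big(\frac{1+\tau}{2s_+},\pm\frac{1-\tau}{2s_-}\Big).
\]
Equivalently, $\ip{w^j,x^j}=1$ and $\ip{w^1,x^2}=\ip{w^2,x^1}=\tau$. For a standard Gaussian vector $a$ in the plane, put $y^j=\ip{a,x^j}$ and
\[
H_q(a)=\sum_{j=1}^2\big[\sigma'(y^j)\ip{a,w^j}-\sigma''(y^j)\big],\qquad\chi_q(a)=\sigma'(y^1)\sigma'(y^2).
\]
The difference $\sigma'(y^1)-\sigma'(y^2)$ is divisible by $s_-$, and $|\tau|\le1$. So the coefficients of $H_q$ are bounded for $q\in[0,1)$. At $q=0$ we have $H_0=\psi(y^1)+\psi(y^2)$.

Replacing $x^2$ by $-x^2$ changes the signs of $q$, $\tau$, $w^2$ and $\sigma'(y^2)$. Hence
\begin{equation}\label{eq:parity}
(H_{-q},\chi_{-q})\quad\text{has the same law as}\quad(H_q,-\chi_q).
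\end{equation}

Let $U(a)=\sum_j\sigma'(y^j)w^j$, so that $H_q=\ip{a,U}-\operatorname{div}U$. Gaussian integration by parts gives $\E H_q=0$ and $\E H_q^2=\E|U|^2+\E\Tr((\nabla U)^2)$. Thus
\begin{equation}\label{eq:var}
\E H_q^2=2+2b\Big(\frac{R_+(1+\tau)^2+R_-(1-\tau)^2}2+R'(q)\tau^2\Big)\le2(1+bK),
\end{equation}
by Proposition \ref{prop:twopoint}. Set $\theta=(1+b)/(1+bK)$. This is a smooth even function of $q$, with $0<\theta\le1$ and $1-\theta\le Cq^2$.

\medskip\noindent\textbf{Step 2 (change of measure):} Let $\bar a_i$ be the projection of $a_i$ on the plane. If both points are good, then
\[
\sum_iH_q(\bar a_i)=\sqrt{nd}\,\big(u(x^1)+u(x^2)\big)+\sum_{j=1}^2\ip{\nabla f(x^j),w^j-x^j}.
\]
The last sum is $o(1)$, by (G2) and because $|w^j|\prec1$. Using $u(x^j)\le u_*+\delta_d$, we obtain
\[
e^{t\sqrt{nd}(u(x^1)+u(x^2))}\le2\exp\Big(t\theta\sum_iH_q(\bar a_i)+2t(1-\theta)\sqrt{nd}\,(u_*+\delta_d)\Big).
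\]

Now condition on the $\bar a_i$. The components of $\zeta(x^1)$ and $\zeta(x^2)$ orthogonal to the plane form $d-2$ independent pairs of standard Gaussian variables, each with correlation
\[
\hat R=\frac1{n\mu(x^1)\mu(x^2)}\sum_i\chi_q(\bar a_i).
\]
So the conditional mean of $\exp\big(-(|\zeta(x^1)|^2+|\zeta(x^2)|^2)/(2\eta^2)\big)$ is at most $\eta^{2(d-2)}(1-\hat R^2+\eta^2)^{-(d-2)/2}$.

Let $\mathcal B=\{|y^1|,|y^2|\le L\}$. This set is admissible in \eqref{eq:expand}, because $1/s_-\prec1$. Put $z_q=\E[e^{t\theta H_q}\one_{\mathcal B}]$. Let $\P_q$ be the law under which the $\bar a_i$ are independent, with density $z_q^{-1}e^{t\theta H_q}\one_{\mathcal B}$ relative to the Gaussian law. We have shown that $I(q)\le2\eta^{-2}I_1I_2$, where
\begin{align*}
I_1&=(z_q/z_*^2)^n\exp\big(2t(1-\theta)\sqrt{nd}\,(u_*+\delta_d)\big),\\
I_2&=\E_q\Big[(1-\hat R^2+\eta^2)^{-(d-2)/2}\prod_{j=1}^2\one_{|\mu(x^j)^2-b|\le\delta_d}\Big].
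\end{align*}

\medskip\noindent\textbf{Step 3 (the factor $I_1$):} Each function $q\mapsto\cum_j(\theta H_q)$ is bounded, smooth near zero, and even by \eqref{eq:parity}. At zero it equals $2\cum_j(\psi(g))$, so it differs from this value by $O(q^2)$. By \eqref{eq:expand} and \eqref{eq:var},
\[
n\log(z_q/z_*^2)\le nt^2\big(\theta^2(1+bK)-(1+b)\big)+O(nt^3q^2)+o(1).
\]
We have $\theta(1+bK)=1+b$, and
\[
t\sqrt{nd}\,u_*=nt^2(1+b)=\frac{du_*^2}{1+b}.
\]
It follows that
\[
\log I_1\le\frac{du_*^2}{1+b}(1-\theta)+o(1)\,dq^2+o(1)=du_*^2\,\Gamma(q)+o(1)\,dq^2+o(1).
\]

\medskip\noindent\textbf{Step 4 (the factor $I_2$):} By \eqref{eq:parity}, each moment $\E[\chi_q(\theta H_q)^j]$ is odd in $q$, and hence is $O(q)$. So \eqref{eq:expand} gives $\E_q\chi_q=bR(q)+O(tq+n^{-2})$. Let $Y=\frac1n\sum_i\chi_q(\bar a_i)-\E_q\chi_q$. By Hoeffding's inequality,
\begin{equation}\label{eq:Y}
\P_q(|Y|\ge s)\le2\exp(-ns^2/L^C)\qquad\text{for all }s>0 .
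\end{equation}
In particular the event $|Y|>\delta_d$ is negligible. The integrand of $I_2$ is at most $\eta^{-d}$, so this event contributes $o(1)$.

On the rest of the domain of integration,
\[
|\hat R-R(q)|\le C(\delta_dq+|Y|+n^{-2}).
\]
This is much smaller than $1-R(q)^2$, which is at least $1-q^2\ge r^2/2$. Since $0\le R(q)\le q$,
\[
\log\frac{1-R(q)^2}{1-\hat R^2}\prec q|\hat R-R(q)|+|\hat R-R(q)|^2\prec\delta_dq^2+\frac{Y^2}{\delta_d}+n^{-2}.
\]
The ratio $n\delta_d/d$ grows like a power of $d$, so \eqref{eq:Y} gives $\E_q\exp(L^CdY^2/\delta_d)\le2$. We conclude that
\[
I_2\le C\,(1-R(q)^2)^{-(d-2)/2}e^{o(1)\,dq^2}.
\]

\medskip
Recall that $P=(1-R(q)^2)/(1-q^2)$, and that $P\le\rho$ by Proposition \ref{prop:twopoint}. Combining the steps, the integrand in \eqref{eq:split} is at most
\[
n^C\exp\Big(d\big(u_*^2\,\Gamma(q)-\tfrac12\log P(q)+o(1)\,q^2\big)\Big).
\]
By \eqref{eq:gap}, this is at most $n^C$.
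\end{proof}

\subsection{The landscape above the spurious maxima.}

\begin{proof}[Proof of Proposition \ref{prop:levels}(i)]
Here $\sigma(y)=y^k$, and the normalization of $\sigma$ plays no role. Along any great circle, the first and second derivatives of $\tilde f$ each vanish somewhere. At a fixed point, $\tilde f-n\E[g^k]\prec\sqrt n$ with high probability. Together with Lemma \ref{lem:reg}, this shows that with high probability, uniformly on the sphere,
\begin{equation}\label{eq:noise}
|\tilde f-n\E[g^k]|+|\nabla\tilde f|+\|\nabla^2\tilde f\|\prec\sqrt{nd}.
\end{equation}
Also with high probability, every submatrix of $A$ formed by at most $d/L^2$ rows has all its singular values equal to $(1+o(1))\sqrt d$. This follows from the standard Gaussian bound and a union over $e^{O(d/L)}$ sets of rows.

Let $x$ be a local maximum as in the statement. Put $y=Ax$ and $\mathcal I=\{i:|y_i|>L^{k+1}\}$. If $\mathcal I$ contained $\lfloor d/L^2\rfloor$ indices, the corresponding $y_i^2$ would sum to more than $2d$, contradicting the singular value bound. Hence
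\[
|\mathcal I|\le d/L^2,\qquad\sum_{i\in\mathcal I}y_i^2\le(1+o(1))d .
\]
Let $f_{\mathcal I}=\sum_{i\in\mathcal I}\ip{a_i,\cdot}^k$. To second order at $x$,
\[
f=\tilde f+f_{\mathcal I}-\sum_{i\in\mathcal I}\tilde\sigma(\ip{a_i,\cdot}).
\]
The value, gradient and Hessian of the last sum are $\prec d$. Take the constant $C$ in the statement large. Then \eqref{eq:noise} shows that $\mathcal I$ is nonempty, and that
\begin{equation}\label{eq:approxmax}
|\nabla f_{\mathcal I}(x)|=o(f_{\mathcal I}(x)),\qquad\nabla^2f_{\mathcal I}(x)\le o(f_{\mathcal I}(x)).
\end{equation}

Relabel so that $|y_1|$ is the largest projection. Test the Hessian in the direction of the projection of $a_1$ on $x^\perp$; if that projection vanishes, there is nothing to prove. We get
\[
(k-1)y_1^{k-2}(|a_1|^2-y_1^2)\le(1+o(1))f_{\mathcal I}(x)\le(1+o(1))\,y_1^{k-2}d .
\]
Hence $y_1^2\ge(\frac23-o(1))d$, and $y_i^2\le(\frac12+o(1))y_1^2$ for every other $i\in\mathcal I$.

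The gradient condition in \eqref{eq:approxmax} gives $|\sum_{\mathcal I}y_i^{k-1}a_i|=(1+o(1))f_{\mathcal I}(x)$. By the singular value bound,
\[
d\sum_{i\in\mathcal I}y_i^{2k-2}=(1+o(1))\Big(\sum_{i\in\mathcal I}y_i^k\Big)^2 .
\]
Let $\pi$ be the probability vector on $\mathcal I$ proportional to $(y_i^2)$. Compare the last display with the Cauchy-Schwarz inequality. It forces $\sum_{\mathcal I}y_i^2=(1+o(1))d$, and it forces the variance of $y_i^{k-2}$ under $\pi$ to be $o(y_1^{2k-4})$. This variance is at least $\pi_1(1-\pi_1)y_1^{2k-4}/5$, and $\pi_1\ge\frac23-o(1)$. So $\pi_1\to1$, which means that $y_1^2=(1+o(1))|a_1|^2$.
\end{proof}

\appendix
\section{Appendix: A strict two-point inequality}

The function $4\Gamma-\frac12\log P$ bounds the excess of the two-point complexity over twice the one-point complexity, at the spectral edge. For Gaussian mixed spin glasses, the corresponding second moment bound is due to Belius and Schmidt \cite{BS}. We need a strict form, and we derive it from the Schwarz-Pick lemma.

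\begin{prop}\label{prop:twopoint}
Let $R$ be an odd polynomial with nonnegative coefficients, with $R(1)=1$ and $R'(1)=\rho=1/b>1$. There is $c>0$ such that, in the notation \eqref{eq:twopoint} and for all $q\in[0,1)$:
\begin{enumerate}[label=(\roman*)]
\item $1+cq^2\le P\le\rho$ and $1\le K\le P$;
\item $\frac12\big(R_+(1+\tau)^2+R_-(1-\tau)^2\big)+R'(q)\tau^2\le K$;
\item $4\Gamma\le\frac{1-c}2\log P$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $R$ is not linear, $0\le R(q)\le q-cq(1-q^2)$ for some $c>0$. Hence $R_+\le1\le R_-$, and
\[
P-1=\frac{q^2-R(q)^2}{1-q^2}\ge cq^2 .
\]
The polynomial $R$ maps the open unit disc into itself. By the Schwarz-Pick lemma,
\[
R'(q)\le\frac{1-R(q)^2}{1-q^2}=P .
\]
This says that $\log(R_-/R_+)$ is nondecreasing in $q$. Its limit at $q=1$ is $\log\rho$. Therefore
\[
P\le\rho_0:=R_-/R_+\le\rho .
\]
Also $K-1=S(P-1)/(S+2P)$ lies between $0$ and $P-1$. This proves (i).

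For (ii), replace $R'(q)$ by the larger quantity $P$. The left side becomes
\[
\frac S2-(R_--R_+)\tau+\Big(\frac S2+P\Big)\tau^2=\frac S2-\frac{S^2-4P}{2(S+2P)}=K .
\]

For (iii), write
\[
4\Gamma=\frac{4\rho(K-1)}{(\rho+1)(\rho+K)}.
\]
For fixed $K$, this is nonincreasing in $\rho$ on $[\sqrt K,\infty)$. Since $\sqrt K\le\rho_0\le\rho$, we may replace $\rho$ by $\rho_0$. Direct computation gives
\[
\frac{\rho_0}{\rho_0+1}=\frac{R_-}S,\qquad\rho_0+K=\frac{SR_-(1+R_+)^2}{R_+(S+2P)} .
\]
Moreover $S-1-P=(1-R_+)(R_--1)\ge0$. Thus
\[
4\Gamma\le\frac{4R_+}{(1+R_+)^2}\cdot\frac{P-1}S\le\frac{P-1}{P+1}=\tanh\Big(\frac12\log P\Big).
\]
By (i), the ratio of $4\Gamma$ to $\frac12\log P$ is therefore bounded away from $1$ on $[q_0,1)$, for every $q_0>0$. As $q\downarrow0$, we have $S\to2$, $P\to1$ and $(K-1)/(P-1)\to\frac12$. So the ratio tends to $4\rho/(1+\rho)^2<1$. This proves (iii).
\end{proof}

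\end{document}
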